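\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\dG{\mathrm d\Gamma}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\sk{\mathsf k}
\def\sm{\mathsf m}
\def\sz{\mathsf z}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title[Surface-order large deviations for Bose gases]{Surface-order large deviations for the ground state of weakly interacting Bose gases}
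\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground state of $N$ weakly interacting bosons on a three-dimensional torus of side $L\to\infty$, whose volume may be an arbitrarily large power of the density $\rho$. We prove that every bounded one-particle observable satisfies a full large deviation principle, on the whole real line and with an explicit rate function. The speed is the surface order $\rho L^2$, rather than the particle number. Rare events are produced by a modulation $e^{i\theta}$ of the phase of the condensate. Their cost is the squared $H^{1/2}$ seminorm of $\theta$ divided by half the speed of sound. In particular we obtain the exact exponential rate of every macroscopic depletion of the condensate.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ bosons move on the torus $\Lambda=(\bR/L\bZ)^3$ at density $\rho=N/L^3$, with Hamiltonian
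\begin{equation}\label{H}
H=\sum_{j=1}^N(-\Delta_j)+\frac1\rho\sum_{i<j}\ \sum_{z\in L\bZ^3}v(x_i-x_j+z)
\end{equation}
on $L^2_s(\Lambda^N)$. The potential is a fixed real, even Schwartz function with
\begin{equation}\label{v}
\widehat v(k)=\int_{\bR^3}v(x)e^{-ik\cdot x}dx\ge0,\qquad \widehat v(0)>0 .
\end{equation}
It need not be small. We write $\psi$ for the positive normalized ground state, $E$ for its energy, and $c_s=\sqrt{2\widehat v(0)}$ for the speed of sound.

For $L=1$, \eqref{H} is the usual mean-field Hamiltonian. We are interested in large systems, and consider any sequence of pairs $(N,L)$ such that
\begin{equation}\label{regime}
L\to\infty,\qquad \rho\ge L^\kappa\quad\text{for some fixed, arbitrarily small }\kappa>0 .
\end{equation}
The thermodynamic limit corresponds to $\kappa=0$. Derezi\'nski and Napi\'orkowski \cite{DN} derived the Bogoliubov spectrum of \eqref{H} for sufficiently large $\kappa$. Their energy estimate implies Bose--Einstein condensation when $\rho\gg L^2$. In larger boxes its error exceeds $N$ times the kinetic gap. For dilute gases, condensation and the mean depletion were recently obtained in the thermodynamic limit \cite{OA1,OA2}. These results describe typical behavior. Our subject is the probability of atypical behavior.

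\subsection{Probabilistic approach}
We identify $L^2(\Lambda)$ with $\mathfrak h=L^2(\bT)$, $\bT=(\bR/\bZ)^3$, by dilation. A fixed bounded self-adjoint operator $O$ on $\mathfrak h$ defines a random variable through
\[
O_N=\frac1N\sum_{j=1}^NO^{(j)},\qquad \bP_\psi[O_N\in A]=\langle\psi,1_A(O_N)\psi\rangle ,
\]
where $O^{(j)}$ acts on the $j$-th particle. We say that $O_N$ satisfies a large deviation principle (LDP) with speed $\alpha$ and rate function $I$ if, for all Borel sets $A$,
\[
-\inf_{A^\circ}I\le\liminf\alpha^{-1}\log\bP_\psi[O_N\in A]\le\limsup\alpha^{-1}\log\bP_\psi[O_N\in A]\le-\inf_{\overline A}I .
\]
The rate function is good if its sublevel sets are compact.

In a product state the LDP holds with speed $N$ by Cram\'er's theorem. For $L=1$, small potentials and regular $O$, Rademacher \cite{R} proved upper and lower bounds at speed $N$ near the mean, which agree to second order. That work leaves open whether an interacting ground state has a rate function, and what it is. We answer both questions in the regime \eqref{regime}.

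\subsection{Results}
For real $\theta\in H^{1/2}(\bT)$ let
\[
[\theta]^2=\sum_{p\in2\pi\bZ^3}|p|\,|\widehat\theta(p)|^2,\qquad\text{and set}\qquad \alpha=\frac NL=\rho L^2 .
\]

\begin{theorem}\label{thm:ldp}
Assume \eqref{v} and \eqref{regime}. For every bounded self-adjoint operator $O$ on $\mathfrak h$, the variable $O_N$ satisfies the LDP with speed $\alpha$ and good rate function
\begin{equation}\label{rate}
I_O(x)=\frac2{c_s}\min\Big\{[\theta]^2:\ \theta\in H^{1/2}(\bT;\bR),\ \langle e^{i\theta},Oe^{i\theta}\rangle=x\Big\},\qquad\min\emptyset=\infty .
\end{equation}
\end{theorem}

Any value that can be reached by bending the phase of the condensate thus has a probability that is exponentially small only in the surface area. The interaction enters through $c_s$ alone.

The basic example is the projection $Q$ onto functions of mean zero. Then $NQ_N=\mathcal N_+$ is the number of particles outside the condensate.

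\begin{corollary}\label{cor}
For every $0\le x<1$,
\[
\lim\frac1{\rho L^2}\log\bP_\psi[\mathcal N_+>xN]=-I_Q(x),\qquad \frac{4\pi}{c_s}\,x\le I_Q(x)\le\frac{2\pi j_0^2}{c_s},
\]
where $j_0\approx2.405$ is the first zero of the Bessel function $J_0$. Moreover $I_Q(x)/x\to4\pi/c_s$ as $x\to0$.
\end{corollary}

\subsubsection*{Regime of large deviations}
The estimates of \cite{R} were preceded by similar ones for the mean-field dynamics \cite{KRS,RSe}. Exponential bounds and generating functions for $\mathcal N_+$ are known in the mean-field and Gross--Pitaevskii regimes \cite{MP,NR,BBR,R2}. In all these works the size of the system is comparable to the healing length. Large deviations of the condensate of the ideal gas are studied in \cite{DL}. We know of no earlier LDP for general one-particle observables in an interacting Bose ground state.

In physics, the description of a superfluid by a Gaussian phase field is classical \cite{Po}, and it has been used to compute counting statistics \cite{RZ}. Theorem \ref{thm:ldp} derives this description from the many-body Hamiltonian, for phases of order one. It does not cover fixed $\rho$ or fixed $L$.

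\subsubsection*{Regime of small deviations}
If $g=\Im(O1)\neq0$, linearizing the constraint in \eqref{rate} gives
\[
I_O(\langle1,O1\rangle+x)\sim \frac{x^2}{2c_s\sum_{p\ne0}|\widehat g(p)|^2/|p|},\qquad x\to0 .
\]
This matches the large-$L$ form of the Bogoliubov variance in \cite{R} and in the central limit theorem of \cite{RS}. For multiplication operators, $I_O$ is infinite away from the mean. At speed $\alpha$ their deviations have size $1/L$, and are described by the second formula below.

\begin{theorem}\label{thm:mgf}
Assume \eqref{v} and \eqref{regime}. For bounded self-adjoint $O$, and for real trigonometric polynomials $f$ on $\bT$ of mean zero,
\begin{align}
\lim\alpha^{-1}\log\bE_\psi\big[e^{\alpha O_N}\big]&=\max_\theta\Big\{\langle e^{i\theta},Oe^{i\theta}\rangle-\frac2{c_s}[\theta]^2\Big\},\label{mgf1}\\
\lim\alpha^{-1}\log\bE_\psi\big[e^{\sum_jf(x_j/L)}\big]&=\frac{[f]^2}{2c_s}.\label{mgf2}
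\end{align}
\end{theorem}

Formula \eqref{mgf2} is the Gaussian law predicted by the wave function of Reatto and Chester \cite{RC}.

\subsubsection*{Idea of the proof}
The relevant states have excess energy of order $N/L^2$. For small $\kappa$ this is far below the error of Bogoliubov's approximation. We therefore expand the logarithm of an approximate ground state to arbitrarily high order in the density fluctuation, following the formal scheme of Bogoliubov and Zubarev \cite{BZ}. Each order loses only powers of $\log L$. Large density fluctuations are excluded by a Bochner identity, in the spirit of \cite{LY}. We obtain the sharp compressibility bound, and compactness of the one-particle density matrices of all states of excess energy $O(N/L^2)$.

Along a subsequence, the Husimi measure of $\psi$ has a rate function $J$ on the unit ball of $\mathfrak h$. An estimate of Agmon type \cite{Ag}, related to the commutator argument of \cite{NR}, bounds the slope of $J$ from below. De Giorgi's minimizing movements \cite{AGS} turn this into the sharp upper bound on probabilities.

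The lower bound cannot be read off from positivity, since $\psi$ is not positive in the spectral representation of a general $O$. We use instead that phase and density are conjugate variables. Our upper bounds for the two saturate Hardy's uncertainty principle \cite{Ha}, and this forces both to be equalities.

\subsubsection*{Structure of the paper}
Section \ref{sec:fluc} proves the energy estimates, which are summarized in Proposition \ref{prop}. Section \ref{sec:prel} collects facts on Husimi measures. Section \ref{sec:proof} proves the main results.

\section{Fluctuations of the density}\label{sec:fluc}

Throughout, $L$ is large. Constants $c,C>0$ are independent of $N$ and $L$. The symbol $\ell$ denotes any quantity of the form $C(\log L)^C$, and may change from line to line. We write $\langle A\rangle_\Psi=\langle\Psi,A\Psi\rangle$. The goal of this section is the following result.

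\begin{proposition}\label{prop}
{\rm(i)} Let $w$ be a real trigonometric polynomial on $\bT$ of mean zero. Then
\[
H-E+\frac1L\sum_jw(x_j/L)\ge-\frac N{L^2}\big(c_s^{-2}\|w\|_{L^2(\bT)}^2+o(1)\big),
\]
uniformly for $w$ of bounded degree and norm.

{\rm(ii)} There is a real function $h$ on $\Lambda^N$, continuously differentiable in $x_1$, with $\|h\|_\infty\to0$, such that for all normalized symmetric $\Psi\in H^1(\Lambda^N)$,
\[
N\|\nabla_1(e^{-h}\Psi)\|^2\le C\big(\langle H-E\rangle_\Psi+\rho\big).
\]
\end{proposition}

Note that $\rho=o(N/L^2)$, so errors of order $\rho$ are harmless.

\subsection{The density field}
Put
\[
\hbar=1/\rho,\qquad R=L^{\min(\kappa,1)/100},\qquad\delta=R^{-4},\qquad\delta_1=R^{-1/10}.
\]
Thus $\hbar$ and $1/L$ are at most $R^{-100}$. Let $G$ be the Green function of $(1-\Delta)^4$ on $\Lambda$, which is the periodization of $e^{-|x|}(3+3|x|+|x|^2)/(192\pi)$. It is of class $C^4$, has integral one, and satisfies $|\partial^\beta G|\le CG$ for $|\beta|\le4$. To a configuration $X=(x_1,\dots,x_N)$ we associate
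\[
n=\hbar\sum_j\delta_{x_j},\qquad\nu=n-1,\qquad\eta=G*\nu ,
\]
where $\delta_{x}$ is the Dirac mass at $x$. Then
\begin{equation}\label{eta}
\langle\nu,f\rangle=\int\eta\,(1-\Delta)^4f,\qquad|\partial^\beta\eta|\le C(1+\eta)\le CL^3\quad(1\le|\beta|\le4).
\end{equation}
After adding a constant, $H=-\sum_j\Delta_j+\frac\rho2\langle\nu,v*\nu\rangle$. The constant trial function gives $0\le E\le CL^3$.

Let $\Omega=\{X:\|\eta\|_\infty\le\delta_1\}$. Fix a smooth even $B\ge0$ with $B(t)=0$ for $|t|\le1/4$ and $B(t)=|t|$ for $|t|\ge1/2$. Large fields are measured by
\[
\cD=\delta^2\int B(\eta/\delta)\ \ge\ \delta\int_{|\eta|\ge\delta/2}|\eta| .
\]

We use two integrations by parts. If $b=(b_j)$ and $y=(y_j)$ are real vector fields on $\Lambda^N$, with $b_j,y_j$ of class $C^1$ in $x_j$, then
\begin{align}
\|\nabla\Psi\|^2&=\|(\nabla-b)\Psi\|^2-\langle\dv b+|b|^2\rangle_\Psi,\label{ibp1}\\
\langle\dv y+2y\cdot b\rangle_\Psi&=-2\Re\langle y\Psi,(\nabla-b)\Psi\rangle .\label{ibp2}
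\end{align}

\subsection{Absence of large fields}
Let $W(x)=L^{-1}w(x/L)$, with $w$ as in Proposition \ref{prop} or $w=0$. For $0\le a\le1$ set
\[
H'=H+\rho\langle\nu,W\rangle-a\rho\cD .
\]

\begin{lemma}\label{lem:small}
In the ground state $\Psi$ of $H'$, the probability of $\Omega^c$ is $O(L^{-M})$ for every $M$.
\end{lemma}

\begin{proof}
We estimate the tails of $\eta$ at a given point, which we call $0$. Let
\[
\chi=\exp\big(\pm R\sqrt{2+\eta(0)}\big),\qquad s_j=\nabla_j\log(\chi\Psi^2),
\]
and let $\bE$ denote expectation for the probability density proportional to $\chi\Psi^2$. The main claim is
\begin{equation}\label{claim}
|\bE\,\eta(0)|\le CR^{-1/8}.
\end{equation}

Let $\vt$ be the periodization of $(1+|x|^2/R^2)^{-2}$. It satisfies $\int\vt=CR^3$, $|\partial^\beta\vt|\le C_\beta R^{-|\beta|}\vt$ and $\vt(x+y)\le C(1+|y|)^4\vt(x)$. Since $|\nabla\log\chi|^2\le CR^2\hbar$ and $|\nabla\nabla_1\log\chi|\le CR\hbar$, the weight $\Theta=\vt(x_1)\chi$ obeys
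\begin{equation}\label{Theta}
|\nabla\Theta|\le CR^{-1}\Theta,\qquad|\nabla\nabla_1\Theta|\le CR^{-2}\Theta .
\end{equation}
For a fixed even Schwartz function $\sk$,
\begin{equation}\label{comm}
\int\vt\nu\,(\sk*\nu)=\langle\sqrt\vt\nu,\sk*(\sqrt\vt\nu)\rangle+O(R^{-2})\int\vt\eta^2 .
\end{equation}
Indeed, the difference has kernel $\frac12(\sqrt{\vt(x)}-\sqrt{\vt(y)})^2\sk(x-y)$. Each derivative of this kernel is bounded by $R^{-2}\sqrt{\vt(x)\vt(y)}$ times a rapidly decreasing function of $x-y$, so \eqref{eta} applies. Put $\Phi=v*\nu$ and
\[
A_q=\hbar\sum_j\bE\,\vt(x_j)|s_j|^q,\qquad P=\bE\langle\sqrt\vt\nu,v*(\sqrt\vt\nu)\rangle\ge0,\qquad Y=\bE\int\vt\eta^2 .
\]

\emph{Adding and removing a particle.}
Define the potential $V$ of $H'$ for any number $m$ of particles by the same formula, with $\rho$ and $L$ fixed. Let $E'_m$ be the ground state energy. By Perron--Frobenius it is also the infimum over non-symmetric functions.

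Adding a particle at $x$ changes $V$ by $\Phi(x)+O(\delta)$. For $N-1$ particles $\int\Phi\le0$, so adding a particle in the constant state gives $E'_N\le E'_{N-1}+C\delta$. For $N+1$ particles $\int n\Phi=\hbar\widehat v(0)+\langle\nu,v*\nu\rangle\ge0$, so removing one gives $E'_{N+1}\ge E'_N-C\delta$.

For real $F$ we have $\langle H'-E'_N\rangle_{F\Psi}=\|\Psi\nabla F\|^2$. The $(N+1)$-particle trial function $\sqrt\chi\,\Psi\otimes\sqrt{\vt'}$ therefore yields
\begin{equation}\label{insert}
\bE\int\vt'\Phi\ge-CR\qquad\text{whenever}\quad0<\vt'\le C\vt,\quad|\nabla\vt'|\le C\vt'/R .
\end{equation}
Next evaluate the inequality $H'\ge E'_{N-1}-\Delta_1+\Phi(x_1)-C\delta$ on $\sqrt\Theta\Psi$, and sum over the choice of the particle. This gives $\frac18A_2+\bE\int\vt n\Phi\le CR^{-2}\bE\int\vt n$. By \eqref{comm} and $\bE\int\vt n\le C(R^3+Y)$,
\begin{equation}\label{remove}
\tfrac18A_2+P+\bE\int\vt\Phi\le CR+CR^{-2}Y .
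\end{equation}

\emph{Bound on $Y$.}
For fixed $y$ let $e=\nabla\eta(y)/(2+\eta(y))$. Integration by parts gives
\[
\bE\,e\cdot\nabla\eta(y)=\hbar\sum_j\bE\,G(y-x_j)\,(e\cdot s_j+\dv_je),\qquad|\dv_je|\le\frac{C\hbar}{2+\eta(y)} .
\]
By Cauchy--Schwarz and integration in $y$,
\[
\bE\int\vt\frac{|\nabla\eta|^2}{2+\eta}\le C(A_2+1).
\]
Choose a Schwartz function $g\ge0$ with $g(0)>0$, $\int g=1$, and $\widehat g$ supported where $\widehat v\ge\widehat v(0)/2$. Put $\eta_0=g*\eta$. Commuting $\sqrt\vt$ through the convolution with $g*G$, as in \eqref{comm}, gives $\bE\int\vt\eta_0^2\le CP+CR^{-2}Y$.

Since $\log(1+\eta)$ is Lipschitz, $1+\eta\le C(1+\eta_0)$. Distinguishing bounded and large values of $\eta$, we get $|\nabla\eta|^2\le C|\nabla\eta|^2/(2+\eta)+C\eta_0^2$. Finally, $\int\vt|\eta-\eta_0|^2\le C\int\vt|\nabla\eta|^2$. Altogether $Y\le C(A_2+P+1)$. With \eqref{insert} and \eqref{remove} we conclude
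\begin{equation}\label{crude}
Y\le CR,\qquad\bE\int\vt\Phi\le CR,\qquad\bE\int\vt n\le CR^3 .
\end{equation}

\emph{Bochner identity.}
The function $S=\log\Psi$ solves $\Delta S+|\nabla S|^2=V-E'_N$. Apply $\Delta_1$, multiply by $\Theta\Psi^2$ and integrate by parts twice:
\[
2\langle\Theta|\nabla\nabla_1S|^2\rangle_\Psi=\langle\Theta\Delta_1V\rangle_\Psi-\big\langle\nabla\nabla_1S:(\nabla\nabla_1\Theta+2\nabla\Theta\otimes\nabla_1S)\big\rangle_\Psi .
\]
Another integration by parts gives $2\langle\Theta|\nabla_1S|^4\rangle_\Psi=-\langle\dv_1(\Theta|\nabla_1S|^2\nabla_1S)\rangle_\Psi$. By \eqref{Theta} and Young's inequality, this implies
\[
\langle\Theta|\nabla_1S|^4\rangle_\Psi\le C\langle\Theta|\nabla_1^2S|^2\rangle_\Psi+CR^{-4}\langle\Theta\rangle_\Psi .
\]
Combining the two displays, again with Young's inequality,
\[
c\langle\Theta|\nabla_1S|^4\rangle_\Psi\le\langle\Theta\Delta_1V\rangle_\Psi+CR^{-4}\langle\Theta\rangle_\Psi .
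\]
Here $\Delta_1V=\Delta\Phi(x_1)+O(\delta)$ and $s_1=2\nabla_1S+O(R\hbar)$. Summing over particles,
\[
cA_4\le\bE\int\vt\nu\Delta\Phi+\bE\int\Phi\Delta\vt+C/R .
\]
The first term is at most $C/R$ by \eqref{comm} and \eqref{crude}, because $\widehat{\Delta v}\le0$. So is the second, by \eqref{crude} and by \eqref{insert} with $\vt'=C\vt-R^2\Delta\vt$. Hence $A_4\le C/R$.

\emph{Conclusion.}
The function $m=1+\bE\eta$ has gradient $\nabla m(y)=\hbar\sum_j\bE\,G(y-x_j)s_j$. H\"older's inequality gives $\int\vt|\nabla m^{1/4}|^4\le CA_4\le C/R$. By Morrey's inequality, $m^{1/4}$ oscillates by at most $CR^{-1/8}$ on the ball of radius $R^{1/2}$. Since $Y\le CR$, this ball contains a point where $|m-1|\le CR^{-1/4}$. This proves \eqref{claim}.

With $\eps=\delta_1/4$, \eqref{claim} implies $\langle\chi\,(\pm\eta(0)-\eps)_+\rangle_\Psi\le\langle\chi\,(\eps\mp\eta(0))_+\rangle_\Psi$. As $\chi$ increases with $\pm\eta(0)$, we obtain
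\[
\bP_\Psi[\pm\eta(0)>2\eps]\le CL^3\eps^{-1}e^{-cR\eps}.
\]
A union bound over a grid of mesh $c\delta_1$, together with \eqref{eta}, completes the proof.
\end{proof}

\subsection{An approximate ground state}
Let $\Pi$ be the projection onto functions of mean zero on $\Lambda$. Define the Fourier multipliers
\[
\omega(k)=\sqrt{k^4+2k^2\widehat v(k)},\qquad\xi(k)=\frac{\omega(k)-k^2}{2k^2}\quad(k\ne0),\qquad\xi(0)=0 .
\]
We have $\omega\ge c(|k|+k^2)$ and $|\partial^\beta\omega|\le C_\beta|k|^{-|\beta|}\omega$. Write $\Pi=\sum_\lambda\Pi_\lambda$ with smooth cutoffs to $|k|\sim\lambda$, where $\lambda\ge1/L$ is dyadic. Scaling, integration by parts in $k$ and periodization give
\begin{equation}\label{dyadic}
\|\partial^\beta\Pi_\lambda e^{-t\omega}\|_{L^1\to L^1}\le C_\beta\lambda^{|\beta|}e^{-ct(\lambda+\lambda^2)} .
\end{equation}
The symbol $\omega-k^2$ is of order one at $k=0$ and decreases rapidly at infinity. The same argument shows that
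\begin{equation}\label{smooth}
\text{every derivative of the kernel of $\omega+\Delta$ is bounded in $L^1$, uniformly in $L$.}
\end{equation}
In particular $\|e^{-t\omega}\|_{L^1\to L^1}\le C$ for $t\le1$. Put $G_t=e^{-t\omega}\Pi G$ and $\|\sk\|_*=\sum_{|\beta|\le8}\|\partial^\beta\nabla\sk\|_1$. Summing over $\lambda$, with $\|\Pi_\lambda G\|_1\le C(1+\lambda)^{-8}$, we find
\begin{equation}\label{semigroup}
\|e^{-t\omega}\Pi\|_{L^q\to L^q}\le\ell e^{-ct/L}\quad(1\le q\le\infty),\qquad\int_0^\infty\|G_t\|_*\,dt\le\ell .
\end{equation}

Call a smooth translation invariant kernel $F$ on $\Lambda^m$ \emph{tame} if $\|\partial^\beta F\|_{L^1(\Lambda^m)}\le\ell L^3$ for every $\beta$, with $\ell$ depending on $\beta$. Tameness is preserved by the following operations:
\begin{itemize}
\item differentiation, and application of $\Pi$ in one variable;
\item integration over one variable, if another remains;
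\item multiplication of two kernels that share exactly one variable;
\item restriction to $x_1=x_2$, by the embedding $W^{4,1}\subset C^0$ in $x_2$;
\item the map
\end{itemize}
\begin{equation}\label{divide}
F\mapsto\nabla_1(\omega_1+\dots+\omega_r)^{-1}\Pi^{\otimes r}F,\qquad1\le r\le m ,
\end{equation}
where $\omega_i$ acts on the $i$-th variable. For \eqref{divide}, write the inverse as $\int_0^\infty e^{-t\sum\omega_i}dt$ and use \eqref{dyadic}. Each dyadic block has norm at most $C\lambda_1/\sum_i\lambda_i\le C$. There are $O(\log L)$ scales $\lambda_i\le1$, and the scales $\lambda_i>1$ are summed using additional derivatives of $F$.

A \emph{tame polynomial} is a finite sum of terms $\hbar^i\int F\,\nu^{\otimes m}W^{\otimes r}$ with tame $F$. The kernel may have one further variable $x$ that is left free. A term without any variables is $\hbar^i$ times a number of size at most $\ell L^3$. The \emph{weight} of a term is $2i+m+r$. By \eqref{eta}, a term with a free variable and all its $x$-derivatives are bounded by
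\begin{equation}\label{tame}
\ell\,\hbar^i\,\|G*\nu\|_\infty^m\,\|W\|_\infty^r .
\end{equation}
Without a free variable the bound has an extra factor $L^3$.

For a polynomial $\cU(\nu,W)$ with smooth kernels, put
\[
\phi(x)=\frac{\delta\cU}{\delta\nu(x)},\qquad T(x)=\nabla_x\cdot\nabla_y\frac{\delta^2\cU}{\delta\nu(x)\delta\nu(y)}\Big|_{y=x},\qquad F_{\cU}=\Delta\phi+\hbar T-|\nabla\phi|^2 .
\]
We write $\phi(x;\nu)$ when the field matters. The logarithmic gradient of $e^{-\rho\cU}$ is $b^0_j=-\nabla\phi(x_j)$, and \eqref{ibp1} gives
\begin{gather}
\langle H+\rho\langle\nu,W\rangle\rangle_\Psi=\|(\nabla-b^0)\Psi\|^2+\rho\langle\cE(\nu)\rangle_\Psi,\label{gsr}\\
\cE(\nu)=\int(1+\nu)F_{\cU}+\tfrac12\langle\nu,v*\nu\rangle+\langle\nu,W\rangle .\notag
\end{gather}

\begin{lemma}\label{lem:exp}
For every $M$ there is a real polynomial $\cU$, whose kernels are translation invariant and have mean zero in each variable, with the following properties. We have $\phi=\xi\nu+\omega^{-1}W+\phi_>$, where $\nabla\phi$ is tame and all terms of $\nabla\phi_>$ have weight at least two. For all distributions $\nu$ of mean zero,
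\[
\cE(\nu)=e(W)+\cR(\nu,W),
\]
where $\cR$ is tame with all weights at least $M$, and
\begin{equation}\label{eW}
e(W)=e(0)-L\big(c_s^{-2}\|w\|^2_{L^2(\bT)}+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Start with $\cU=\frac12\langle\nu,\xi\nu\rangle+\langle\nu,\omega^{-1}W\rangle$. Since $\widehat W$ is supported in $|k|\le1$, we may insert a fixed smooth momentum cutoff in front of $W$. Then $\nabla\phi$ and $\cE$ are tame. Using $k^2(\xi+\xi^2)=\widehat v/2$ and $k^2(1+2\xi)=\omega$, the part of $\cE$ of weight at most two is
\[
\hbar\int T-\langle W,(k^2+2\widehat v)^{-1}W\rangle .
\]
It does not depend on $\nu$.

Suppose that all terms of weight less than $q$ are independent of $\nu$, where $q\ge3$. Among the terms of weight $q$, take those of highest degree $m\ge1$ in $\nu$. Symmetrize their kernels in the $\nu$-variables, apply $\Pi$ in all variables, and divide by $\omega_1+\dots+\omega_m$. Add the resulting polynomial to $\cU$. Let $\phi'$ and $T'$ be its contributions to $\phi$ and $T$. By \eqref{divide}, $\nabla\phi'$ and $T'$ are tame. Up to tame terms of weight greater than $q$, the change of $\cE$ is
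\[
-\langle\omega\nu,\phi'\rangle-2\langle\nabla\omega^{-1}W,\nabla\phi'\rangle+\hbar\int T' .
\]
The first term cancels the chosen terms. The other two have weight $q$ and degree less than $m$ in $\nu$. After finitely many repetitions, all terms of weight less than $M$ are independent of $\nu$. Call their sum $e(W)$; we may assume $M\ge3$.

Terms of $e$ linear in $W$ vanish by translation invariance. Those of degree at least two in $W$ and weight at least three are bounded by $\ell L^3(\hbar L^{-2}+L^{-3})=o(L)$. This gives \eqref{eW}.
\end{proof}

Fix $M$ so large that $|\cR|\le1$ whenever $\|G*\nu\|_\infty\le\delta_1$. For every configuration, $|\cR|$ is bounded by a power of $L$. Hence Lemma \ref{lem:small} and \eqref{gsr} show that the ground state $\Psi$ of $H'$ satisfies
\begin{equation}\label{gs'}
\langle H+\rho\langle\nu,W\rangle\rangle_\Psi=\|(\nabla-b^0)\Psi\|^2+\rho e(W)+O(\rho).
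\end{equation}

\subsection{Energy bounds}

\begin{lemma}\label{lem:energy}
We have $E\le\rho e(0)+C\rho$ and $\rho\cD\le C(H-E+\rho)$.
\end{lemma}

Proposition \ref{prop}(i) follows from the first inequality, \eqref{eW}, and \eqref{gs'} with $a=0$. For the rest of this section $W=0$.

\begin{proof}
We first record the effect of the drift $b^0$. If $f=\sk*\zeta$, then on $\Omega$
\begin{equation}\label{drift}
\Big|\int n(\Delta f-2\nabla f\cdot\nabla\phi)+\langle f,\omega\nu\rangle\Big|\le\ell\delta_1\|\sk\|_*\sup_y\int|\zeta(x)\eta(x+y)|\,dx .
\end{equation}
Indeed, the expression inside the modulus equals $-2\int\nabla f\cdot(\nu\nabla\phi+\nabla\phi_>)$. By translation invariance, each term of $\nabla\phi$ contains a factor $\nu$. So each term in the bracket contains two factors $\nu$, or one factor $\nu$ and one factor $\hbar$. Express every $\nu$ by $\eta$ using \eqref{eta}, keep one factor $\eta$, and bound the others by $\delta_1$.

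\emph{Upper bound on $E$.}
For a large fixed integer $m$, let
\[
\eta_t=e^{-t\omega}\eta,\qquad\Xi=\int_0^\infty\!\!\int\eta_t^{2m}\,dx\,dt,\qquad\cL=\Delta+2b^0\cdot\nabla .
\]
Then $\nabla_j\Xi=\hbar\nabla f(x_j)$ with $f=2m\int_0^\infty G_t*\eta_t^{2m-1}dt$, and $\langle f,\omega\nu\rangle=\int\eta^{2m}$. Furthermore
\[
\cL\Xi=\int n(\Delta f-2\nabla f\cdot\nabla\phi)+2m(2m-1)\hbar\int_0^\infty\!\!\int\big(n*|\nabla G_t|^2\big)\,\eta_t^{2m-2}\,dx\,dt .
\]
On $\Omega$ we have $n*|\nabla G_t|^2\le\ell\|G_t\|_*$, because $\|\nabla G_t\|_\infty\le\ell$ and $|\nabla G_t|\le G*|(1-\Delta)^4\nabla G_t|$. By \eqref{semigroup}, $\Xi\le L^2\int\eta^{2m}$. Now \eqref{drift}, \eqref{semigroup} and the inequalities of H\"older and Young give, on $\Omega$,
\begin{equation}\label{lyap}
\cL\Xi\le-(1-\ell\delta_1)\int\eta^{2m}+\ell\hbar\int\eta^{2m-2}\le-\frac{\Xi}{2L^2}+L^4\hbar^m .
\end{equation}

On $\Omega$, the function $\eta_t(x)$ is uniformly Lipschitz in $x$ and in $t\le1$, by \eqref{eta} and \eqref{smooth}. Hence $\Xi\ge\Xi_0:=c_m\delta_1^{2m+4}$ on $\partial\Omega$, and $\chi=(1-\Xi/\Xi_0)_+1_\Omega$ is Lipschitz.

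Divide $\Lambda$ into $N$ cells of equal volume and diameter $O(\hbar^{1/3})$, and put one particle in each. This configuration has $\|\eta\|_\infty\le C\hbar^{1/3}$. For large $m$ it follows that $\chi\not\equiv0$. For large $m$ we also have $L^4\hbar^m\le\Xi_0/(2L^2)$, so that \eqref{lyap} gives $\cL\Xi\le\Xi_0\chi$ where $\chi>0$. Therefore
\[
\int|\nabla\chi|^2e^{-2\rho\cU}=\Xi_0^{-1}\int\chi\,(\cL\Xi)\,e^{-2\rho\cU}\le\int\chi^2e^{-2\rho\cU}.
\]
Using $\chi e^{-\rho\cU}$ as a trial function in \eqref{gsr} proves the first claim.

\emph{Cost of large fields.}
With $m$ again large and fixed, take
\[
\sz(t)=\frac{t^{2m+1}}{\delta^{2m}+t^{2m}},\qquad\sk=\omega^{-1}\Pi G,\qquad f=\sk*\sz(\eta),\qquad y_j=\nabla f(x_j).
\]
Put $Z=\int\eta\,\sz(\eta)=\langle f,\omega\nu\rangle$. Then $\cD\le CZ$. The multiplier $\nabla\omega^{-1}\Pi$ is bounded on $L^2$, and $|G*g|^2\le G*|g|^2$. So on $\Omega$
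\[
\hbar|y|^2\le\int(1+\eta)\,|\nabla\omega^{-1}\Pi\sz(\eta)|^2\le CZ .
\]
Since $\nabla\sk$ is bounded,
\[
\hbar(\dv y+2y\cdot b^0)\le\int n(\Delta f-2\nabla f\cdot\nabla\phi)+C\hbar\int(1+\eta)\sz'(\eta).
\]
We have $0\le\sz'(t)\le(2m+1)\sz(t)/t$. Splitting at $|\eta|=\hbar^{1/4}$ bounds the last term by $Z/4+1$ on $\Omega$, if $m$ is large. Also $|\sz(s)t|\le s\sz(s)+t\sz(t)$ and $\|\sk\|_*\le\ell$, so the error in \eqref{drift} is at most $\ell\delta_1Z$. Thus $\hbar(\dv y+2y\cdot b^0)\le-Z/2+1$ on $\Omega$.

Off $\Omega$ these quantities are bounded by a power of $L$. Let $\Psi$ be the ground state of $H'$. By Lemma \ref{lem:small}, \eqref{ibp2} and Cauchy--Schwarz,
\[
\rho\langle\cD\rangle_\Psi\le C_0\|(\nabla-b^0)\Psi\|^2+C\rho ,
\]
with $C_0\ge1$ independent of $a$. Choose $a=1/C_0$. Then \eqref{gs'} gives $H-a\rho\cD\ge\rho e(0)-C\rho\ge E-C\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}(ii)}
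A general state of low energy may contain large fields. We first truncate the drift, and then remove its slowly varying part.

\emph{Truncation.}
Let $\tau(t)=\max(-\delta,\min(t,\delta))$ and $G^j=G(\cdot-x_j)$. Define
\[
\sigma=(1-\Delta)^4\tau(\eta),\qquad\sigma_j=(1-\Delta)^4\tau(\eta-\hbar G^j),
\]
\[
\phi_*=\phi(\cdot\,;\sigma),\qquad\phi_j(x)=\rho\big[\cU(\sigma_j+\hbar\delta_x)-\cU(\sigma_j)\big],\qquad b_j=-\nabla\phi_j(x_j).
\]
The function $\phi_j$ does not depend on $x_j$. Recall also that $\cU(\nu)=\cU(\Pi\nu)$. Differentiation gives
\[
-\dv b-|b|^2=\sum_jF_{\cU}(x_j;\sigma_j+\hbar\delta_{x_j}).
\]
The function $G*(\sigma_j+\hbar\delta_{x_j}-\sigma)$ is bounded by $\hbar G^j$ and vanishes where $|\eta|\le\delta/2$. By tameness, replacing the field by $\sigma$ in each term changes the sum by at most
\[
\ell\hbar\sum_j\int_{|\eta|>\delta/2}G^j=\ell\int_{|\eta|>\delta/2}(1+\eta)\le\rho\cD .
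\]
Write $F_*=F_{\cU}(\cdot\,;\sigma)$. Since $\widehat v\ge0$,
\[
\int nF_*+\tfrac12\langle\nu,v*\nu\rangle\ge\cE(\Pi\sigma)+\langle\nu-\Pi\sigma,F_*+v*\Pi\sigma\rangle .
\]
The term of weight one in $F_*$ is $-\frac12(\omega+\Delta)\sigma$. So \eqref{smooth} and \eqref{tame} give $\|F_*+v*\Pi\sigma\|_{C^8}\le C\delta$, with no logarithm. Also $\delta\|\eta-\Pi\tau(\eta)\|_1\le2\cD$. The right side above is therefore at least $e(0)-1-C\cD$. By \eqref{ibp1} and Lemma \ref{lem:energy},
\begin{equation}\label{Db}
\|(\nabla-b)\Psi\|^2\le C\big(\langle H-E\rangle_\Psi+\rho\big).
\end{equation}

We also need the bounds
\begin{equation}\label{phis}
\|\Delta\phi_j\|_\infty+\|\Delta\phi_*\|_\infty\le C\delta,\qquad\|\partial^\beta\nabla\phi_*\|_\infty\le\ell\delta,\qquad\|\phi_j-\phi_*\|_\infty\le\ell\hbar .
\end{equation}
The first two follow from \eqref{smooth} and \eqref{tame}. For the third, write $\phi_j(x)=\int_0^1\phi(x;\sigma_j+s\hbar\delta_x)\,ds$. Each field $\sigma'$ occurring here satisfies $\|G*(\sigma'-\sigma)\|_1\le2\hbar$. So $\phi(\cdot\,;\sigma')-\phi_*$ has mean zero, and its gradient is at most $\ell\hbar$ in both $L^1$ and $L^\infty$. This suffices, since the gradient of the Green function of $-\Delta$ on $\Lambda$ is $O(|x|^{-2})$.

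\emph{Removing the slowly varying part.}
Put $\eps=\sqrt\delta$. For $i\in\{*,1,\dots,N\}$ let $g_i$ solve
\begin{equation}\label{sinh}
\Delta g_i=L^{-4}\sinh(h_i/\eps),\qquad h_i=g_i-\phi_i .
\end{equation}
Constants serve as sub- and supersolutions, and the right side increases with $g_i$. So there is a unique smooth solution.

The maximum principle for $h_i$ gives $L^{-4}\cosh(h_i/\eps)\le C\delta$. In particular $\|h_i\|_\infty\le C\eps\log L\to0$. The comparison principle gives $\|g_j-g_*\|_\infty\le\|\phi_j-\phi_*\|_\infty$. Comparison with translates gives $\|\nabla g_*\|_\infty\le\|\nabla\phi_*\|_\infty$. Thus $|\nabla h_*|\le\eps$. Differentiating \eqref{sinh}, and using \eqref{phis} and interior gradient estimates, we see inductively that all derivatives of $h_*/\eps$ of positive order are bounded.

Let $q(t)=L^{-4}e^{-2t}\sinh(t/\eps)$ and $m_*=L^{-4}\cosh(h_*/\eps)\le C\delta$. By these bounds, $|q(h_j)-q(h_*)|\le\delta m_*$, and every derivative of $q(h_*)$ or $m_*$ is $O(m_*)$. Hence, by \eqref{eta},
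\[
\hbar\sum_jq(h_j(x_j))\le\int q(h_*)+C\int(\delta+|\eta|)m_*\le\int q(h_*)+C\delta\int m_*+C\cD .
\]
Equation \eqref{sinh} gives $\int\sinh(h_*/\eps)=0$. Using $s\sinh s\ge\cosh s-1$,
\[
\int q(h_*)=L^{-4}\int(e^{-2h_*}-1)\sinh(h_*/\eps)\le-\eps\int m_*+1 .
\]
Since $\eps\gg\delta$, we obtain $\sum_jq(h_j(x_j))\le C\rho(\cD+1)$ for every configuration.

Now apply \eqref{ibp2} with $y_j=(e^{-2h_j}\nabla g_j)(x_j)$. For this field
\[
\dv y+2y\cdot b=\sum_j\big(q(h_j)-2e^{-2h_j}|\nabla g_j|^2\big)(x_j).
\]
Cauchy--Schwarz, \eqref{Db} and Lemma \ref{lem:energy} yield
\[
\sum_j\|\nabla g_j(x_j)\Psi\|^2\le C\big(\langle H-E\rangle_\Psi+\rho\big).
\]
Set $h(X)=h_1(x_1)$. Then $e^h\nabla_1(e^{-h}\Psi)=(\nabla_1-b_1-\nabla g_1(x_1))\Psi$. The claim follows from \eqref{Db} and permutation symmetry.\qed

\section{Preliminaries}\label{sec:prel}

From now on all wave functions are rescaled to the unit torus. Let $P_K$ project onto momenta $|p|\le K$, and write $\dG(A)=\sum_jA^{(j)}$. With the real orthonormal basis $e_p(x)=\cos(p\cdot x)+\sin(p\cdot x)$, $p\in2\pi\bZ^3$,
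\begin{equation}\label{Hunit}
H=L^{-2}\dG(-\Delta)+\frac1{2N}\sum_{p\ne0}\widehat v(p/L)\,\dG(e_p)^2 .
\end{equation}

We use Husimi measures, whose role in mean-field limits is explained in \cite{AN}. Let $\mathfrak k\subset\mathfrak h$ have finite dimension $D$. Factor the Fock space as $\mathcal F(\mathfrak k)\otimes\mathcal F(\mathfrak k^\perp)$, and let $|z\rangle$, $z\in\mathfrak k$, be the normalized coherent states of the first factor. For a normalized $N$-boson state $\Psi$, let $\mu_\Psi$ be the law of $u=z/\sqrt N$ when $z$ has density $\pi^{-D}\|\langle z|\Psi\rangle\|^2_{\mathcal F(\mathfrak k^\perp)}$.

These laws are phase invariant and consistent under orthogonal projections. Taking $\mathfrak k=\ran P_K$ for all $K$ defines $\mu_\Psi$ on the product space $\mathcal X=\mathbb C^{2\pi\bZ^3}$. On the unit ball of $\mathfrak h$, the product topology is the weak topology. We need four facts.
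\begin{enumerate}
\item[(a)] In an orthonormal basis of $\mathfrak k$, the variables $N|u_i|^2$ can be sampled by measuring the occupation numbers $n_i$ and then drawing independent Gamma variables of shapes $n_i+1$. This follows by integrating out the phases. In particular $\max_i\big||u_i|^2-n_i/N\big|\le\eps$ outside an event of probability $Ce^{-cN}$, where $c,C$ depend only on $\eps,D$. Also $\int e^{N\|u\|^2/2}d\mu_\Psi\le2^{N+D}$.
\item[(b)] If $A$ is self-adjoint and acts in $\mathfrak k$, then by (a) the first two moments of $\dG(A)/N$ and $\langle u,Au\rangle$ differ by $O(1/N)$.
\item[(c)] Let $A>0$ equal the identity on $\mathfrak k^\perp$. The Husimi measure of the normalization of $A^{\otimes N}\Psi$ is the image under $A^{-1}$ of the normalization of $e^{N\langle u,(1-A^{-2})u\rangle}\mu_\Psi(du)$. Indeed, the second quantization of $A$ maps $|z\rangle$ to $e^{(\|Az\|^2-\|z\|^2)/2}|Az\rangle$.
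\item[(d)] For a finite partition $(B_i)$ of $\mathfrak k$, Cauchy--Schwarz gives $|\langle\Psi,\Psi'\rangle|\le\sum_i\sqrt{\mu_\Psi(B_i)\mu_{\Psi'}(B_i)}$.
\end{enumerate}

Since $\alpha=o(N)$, (a) shows that the measures $\mu_\psi$ are exponentially tight on $\mathcal X$ at speed $\alpha$. By \cite[Lemma 4.1.23]{DZ}, every subsequence has a further subsequence along which they satisfy an LDP with some good rate function $J$. \emph{We fix such a subsequence.} The function $J$ is phase invariant, and by (a) it is infinite outside the unit ball of $\mathfrak h$.

We use the following contraction principle \cite[Theorem 4.2.23]{DZ}.

\begin{lemma}\label{lem:contr}
Let continuous maps $F_K:\mathcal X\to\bR^d$ converge to $F$ uniformly on sublevel sets of $J$. Suppose random variables $Y_N$ can be coupled with $F_K(u)$, $u\sim\mu_\psi$, so that for every $\eps>0$
\[
\lim_{K\to\infty}\limsup_N\alpha^{-1}\log\bP\big[|Y_N-F_K(u)|>\eps\big]=-\infty .
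\]
Then $Y_N$ satisfies the LDP with good rate function $y\mapsto\inf\{J(u):F(u)=y\}$.
\end{lemma}

Finally, an integer-valued function $g\in H^{1/2}(\bT)$ is constant \cite{BBM}. Indeed, $\|g(\cdot+y)-g\|_1\le\|g(\cdot+y)-g\|_2^2=o(|y|)$. Thus the functional
\[
\cJ(u)=\begin{cases}2[\theta]^2/c_s&\text{if $u=e^{i\theta}$ with $\theta\in H^{1/2}(\bT;\bR)$,}\\ \infty&\text{otherwise}\end{cases}
\]
is well defined.

\section{Proof of the main results}\label{sec:proof}

We show that $J=\cJ$. Steps 1 and 2 give $J\ge\cJ$, and Steps 3 and 4 give $J\le\cJ$. Step 5 passes to observables.

\subsection{Step 1}
We begin with exponential tilts of the ground state. By a \emph{maximizer for $O$} we mean a maximizer of $\langle u,Ou\rangle-J(u)$.

\begin{lemma}\label{lem:tilt}
Let $O=P_KOP_K$ be self-adjoint. There is a probability measure $\sm$, concentrated on maximizers for $O$ with $|u(x)|=1$ a.e., such that
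\begin{equation}\label{kin}
\int\|\nabla u\|^2d\sm\le C\|O\|^2,
\end{equation}
with $C$ independent of $O$ and $K$. For all smooth real vector fields $a$ on $\bT$,
\begin{equation}\label{current}
2\int\Im\langle au,\nabla u\rangle\,d\sm-\|a\|^2\le\frac{c_s^2}4\int\|\Im(\bar uOu)\|^2d\sm .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=e^{O/2L}$. Let $\Psi$ be the normalization of $A^{\otimes N}\psi$, and $\gamma$ its one-particle density matrix of trace one. We have $N(1-A^{-2})=\alpha(O+o(1))$. By (a), (c) and Varadhan's lemma, $\mu_\Psi$ satisfies an LDP with good rate function $J(u)-\langle u,Ou\rangle+\mathrm{const}$. Along a further subsequence, $\mu_\Psi$ therefore converges weakly to a measure $\sm$ on the maximizers.

We estimate $\mathsf e=L^2N^{-1}\langle H-E\rangle_\Psi$. Separating odd and even powers of the commutator with $O$, write
\[
Ae_pA^{-1}=e_p+iL^{-1}y_p+L^{-2}r_p ,
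\]
with self-adjoint $y_p,r_p$ and $y_p\to[O,e_p]/2i$. In the plane wave basis, $y_p$ and $r_p$ have boundedly many nonzero entries, all bounded. For each such entry, one index is bounded and the other lies within a bounded distance of $\pm p$. These bounds, and the constants in the next two displays, depend on $O$.

For the plane wave creation and annihilation operators, $\|a_q^*a_{q'}\Psi\|^2\le\langle(n_q+1)(n_{q'}+1)\rangle_\Psi$. Since $\sum_p\widehat v(p/L)\le CL^3$, it follows for every $K'\ge0$ that
\begin{equation}\label{tail}
N^{-2}\sum_{|p|>K'}\widehat v(p/L)\big(\|\dG(y_p)\Psi\|^2+\|\dG(r_p)\Psi\|^2\big)\le C\tr\big(1_{|p|>K'-C}\,\gamma\big)+C\hbar .
\end{equation}
The eigenvalue equation gives $\Re\langle\Psi,A^{\otimes N}(H-E)(A^{-1})^{\otimes N}\Psi\rangle=0$. Insert \eqref{Hunit} and multiply by $L^2/N$. Conjugation changes the kinetic term by $O(1/L)$. We bound the cross terms between $e_p$ and $r_p$ by Cauchy--Schwarz, using \eqref{tail} and $\langle H\rangle_\Psi/N\le C\hbar+\mathsf e/L^2$. The result is
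\begin{equation}\label{e}
\mathsf e\le\frac1{2N^2}\sum_{p\ne0}\widehat v(p/L)\|\dG(y_p)\Psi\|^2+C\big(\hbar+\mathsf e/L^2\big)^{1/2}+C/L .
\end{equation}
In particular $\mathsf e$ is bounded.

Let $\tilde\gamma$ be the reduced density matrix of $\tilde\Psi=e^{-h}\Psi$ in the first variable. Proposition \ref{prop}(ii) gives
\begin{equation}\label{tildegamma}
\tr(-\Delta\tilde\gamma)\le C\mathsf e+o(1),\qquad\|\gamma-\tilde\gamma\|_1\to0,
\end{equation}
with $C$ independent of $O$. So the matrices $\gamma$ are precompact in trace norm. By (b), they converge to $\int|u\rangle\langle u|\,d\sm$, and hence $\|u\|=1$ for $\sm$-almost all $u$. The inequality $N^{-2}\|\dG(B)\Psi\|^2\le\tr B^2\gamma$ now extends (b) by approximation:
\[
N^{-2}\|\dG(B)\Psi\|^2\to\int\langle u,Bu\rangle^2d\sm\qquad\text{for all bounded self-adjoint }B .
\]
For $B=e_p$, $p\ne0$, the limit vanishes because $\langle H\rangle_\Psi=o(N)$. Thus $|u|=1$ a.e. Next, $\langle u,[O,e_p]u\rangle/2i=-\int e_p\Im(\bar uOu)$. So \eqref{tail}, \eqref{e} and Bessel's inequality give
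\begin{equation}\label{elim}
\limsup\mathsf e\le\frac{\widehat v(0)}2\int\|\Im(\bar uOu)\|^2d\sm\le\frac{c_s^2}4\|O\|^2 .
\end{equation}
With \eqref{tildegamma} this proves \eqref{kin}.

For the sharp bound we use the exact ground state representation. Since $\nabla_1\log\psi$ is real,
\[
\mathsf e=\|(\nabla_1-\nabla_1\log\psi)\Psi\|^2\ge2\Im\langle a(x_1)\Psi,\nabla_1\Psi\rangle-\|a(x_1)\Psi\|^2 .
\]
Since $h$ is real, $\Im(\overline\Psi\nabla_1\Psi)=e^{2h}\Im(\overline{\tilde\Psi}\nabla_1\tilde\Psi)$. Moreover $h\to0$ uniformly, and $\tilde\gamma$ converges in trace norm with bounded kinetic energy. The right side therefore converges to the left side of \eqref{current}. Now use \eqref{elim}.
\end{proof}

\subsection{Step 2}
We turn Lemma \ref{lem:tilt} into a bound on the slope of $J$, and integrate it.

\begin{lemma}\label{lem:upper}
$J\ge\cJ$.
\end{lemma}

\begin{proof}
For $O=-sP_K$, $s>0$, Lemma \ref{lem:tilt} gives a maximizer $u$ with $\|P_Ku\|^2\ge1-Cs^2/K^2$. Comparing it with an arbitrary $u_0$ and letting $K\to\infty$, we find $J(u_0)\ge s(1-\|u_0\|^2)$. Hence $J$ is finite only on the unit sphere. Its sublevel sets are then compact in norm.

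Let $O$ be compact and self-adjoint, and let $u$ be any maximizer for $O$. We claim that
\begin{equation}\label{slope}
|u|=1\text{ a.e.},\qquad\|\nabla u\|\le\frac{c_s}2\|\Im(\bar uOu)\| .
\end{equation}
Up to a phase, $u$ is the only maximizer for $O'=O+|u\rangle\langle u|$. The operators $P_KO'P_K$ converge in norm to $O'$. By compactness, their maximizers converge in norm to the circle of phases of $u$, uniformly in the choice of maximizer. Thus $|u|=1$. By \eqref{kin}, $u\in H^1$ and we can pass to the limit in \eqref{current}. Optimizing over $a$ gives \eqref{slope}, since $|\Im(\bar u\nabla u)|=|\nabla u|$ and $\Im(\bar uO'u)=\Im(\bar uOu)$.

Put $d(u,w)^2=1-|\langle u,w\rangle|^2$. For $J(w)<\infty$ and $s>0$, let $w_s$ minimize $J(u)+d(u,w)^2/s$, and let $j(s)\le J(w)$ be the minimum. Then $w_s$ is a maximizer for $O=|w\rangle\langle w|/s$. For $|u|=1$,
\[
\|\Im(\bar uOu)\|\le\|Ou-\langle u,Ou\rangle u\|\le d(u,w)/s .
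\]
So \eqref{slope} gives $d(w_s,w)/s\ge2\|\nabla w_s\|/c_s$.

The function $j$ is concave in $1/s$. It is therefore locally Lipschitz, with $j'(s)=-d(w_s,w)^2/s^2$ a.e. Also $d(w_s,w)^2\le sJ(w)$. Integrating $j'$ over $(0,\tau)$ gives, for every $K$,
\begin{equation}\label{descent}
J(w)-J(w_\tau)\ge\frac{d(w_\tau,w)^2}\tau+\frac{4\tau}{c_s^2}\Big(\|\nabla P_Kw\|^2-2K^2\sqrt{\tau J(w)}\Big).
\end{equation}

Let $J(u_0)<\infty$. Define $u_{k+1}=(u_k)_\tau$, with the phase chosen so that $\langle u_k,u_{k+1}\rangle\ge0$. Then $J(u_k)\le J(u_0)$ and $\|u_{k+1}-u_k\|^2=(1+O(\tau))\,d(u_{k+1},u_k)^2$. Interpolate linearly between the times $k\tau$ and sum \eqref{descent}. By Arzel\`a--Ascoli, the interpolants converge locally uniformly along a sequence $\tau\to0$ to a curve $u(t)$ in $\mathfrak h$. It satisfies $u(0)=u_0$ and $|u|=1$. Lower semicontinuity, followed by $K\to\infty$, gives
\begin{equation}\label{action}
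\int_0^\infty\Big(\|\partial_tu\|^2+\frac4{c_s^2}\|\nabla u\|^2\Big)dt\le J(u_0).
\end{equation}

The one-form $\Im(\bar u\,du)$ on $\bT\times(0,\infty)$ is square integrable. It is closed, because $|u|=1$ implies $d\bar u\wedge du=0$. The spatial averages of its spatial components are then constant in $t$, and square integrability forces them to vanish. So the form is exact, and $u=e^{i\theta}$ with $d\theta\in L^2$. For each $p\neq0$,
\[
\int_0^\infty\Big(|\partial_t\widehat\theta(t,p)|^2+\frac{4p^2}{c_s^2}|\widehat\theta(t,p)|^2\Big)dt\ge\frac{2|p|}{c_s}|\widehat\theta(0,p)|^2 .
\]
Summing over $p$ in \eqref{action} gives $\cJ(u_0)\le J(u_0)$.
\end{proof}

\subsection{Step 3}
We next bound the fluctuations of the density. Fix $K$. For real $f\in\ran P_K$ of mean zero, let $F_N(f)=\alpha^{-1}\log\langle e^{\dG(f)}\rangle_\psi$.

\begin{lemma}\label{lem:dens}
On bounded sets the functions $F_N$ are uniformly Lipschitz, and
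\[
\limsup F_N(f)\le[f]^2/(2c_s).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the normalization of $e^{\dG(f)/2}\psi$. The derivative of $F_N$ at $f$ in direction $g$ is $\alpha^{-1}\langle\dG(g)\rangle_\Psi$. Moreover
\[
L^2\langle H-E\rangle_\Psi=\tfrac14\langle\dG(|\nabla f|^2)\rangle_\Psi=O(N).
\]
By Proposition \ref{prop}(i), $\langle\dG(g)\rangle_\Psi=O(\alpha)$ for every trigonometric polynomial $g$ of mean zero. This proves the Lipschitz bound. It also shows that $L^2N^{-1}\langle H-E\rangle_\Psi=\frac14\|\nabla f\|^2+o(1)$. Proposition \ref{prop}(i) with $w=-\frac{c_s}2|\nabla|f$ now gives
\[
\alpha^{-1}\langle\dG(|\nabla|f)\rangle_\Psi\le c_s^{-1}\|\nabla f\|^2+o(1).
\]
Integrating along $f_t=e^{-t|\nabla|}f$,
\[
F_N(f)-F_N(f_t)\le c_s^{-1}\int_0^t\|\nabla f_s\|^2ds+o(1)\le\frac{[f]^2}{2c_s}+o(1).
\]
Since $|F_N(f_t)|\le C\|f_t\|$, the claim follows as $t\to\infty$.
\end{proof}

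\subsection{Step 4}
We now show that the two upper bounds force the lower bound. The argument is an asymptotic version of Hardy's \cite{Ha}.

\begin{lemma}\label{lem:lower}
$J=\cJ$, and \eqref{mgf2} holds.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a real trigonometric polynomial of mean zero, and put $\sigma=[f]^2/(2c_s)$. The functions
\[
U_N(\zeta)=\alpha^{-1}\log\big|\langle\psi,e^{\zeta\dG(f)}\psi\rangle\big|,\qquad\zeta=s+it,
\]
are subharmonic on $\mathbb C$, with $U_N(0)=0$ and $U_N(\zeta)\le F_N(sf)$. Let $U(\zeta)$ be the supremum of $\limsup U_N(\zeta_N)$ over all sequences $\zeta_N\to\zeta$. This function is upper semicontinuous, and subharmonic by Fatou's lemma. By Lemma \ref{lem:dens},
\begin{equation}\label{real}
U(0)=0,\qquad U(s+it)\le\sigma s^2 .
\end{equation}

We claim that
\begin{equation}\label{imag}
U(it)\le-M(t),\qquad M(t)=\tfrac12\min_u\big(J(u)+J(e^{itf}u)\big).
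\end{equation}
Let $t_N\to t$ and $\psi'=e^{it_N\dG(f)}\psi$. The Husimi measure of $\psi'$ on $\ran P_K$ is the law of $P_Ke^{it_Nf}u$, where $u\sim\mu_\psi$ on the space $e^{-it_Nf}\ran P_K+\ran P_{K'}$. The dimension of this space is bounded in $N$. So by (a), $\|u\|\le2$ outside an event of probability $Ce^{-cN}$. Furthermore $\|P_Ke^{it_Nf}-P_Ke^{itf}P_{K'}\|\to0$ as first $N$ and then $K'$ tend to infinity.

By Lemma \ref{lem:contr}, the Husimi measure of $\psi'$ on $\ran P_K$ has rate function $y\mapsto\inf\{J(u):P_Ke^{itf}u=y\}$. Apply (d) to increasingly fine partitions of the ball of radius two, together with its complement. This gives
\[
\limsup U_N(it_N)\le-\tfrac12\min\big\{J(u)+J(u'):P_Ku'=P_Ke^{itf}u\big\}.
\]
By compactness of sublevel sets, the right side tends to $-M(t)$ as $K\to\infty$.

Thus for each $m<M(t)$ there is a segment of the imaginary axis around $it$ on which $U_N\le-m$ for large $N$. The $U_N$ are locally bounded above. Seen from a point $\zeta_N\to it$, the harmonic measure of this segment in an adjacent half disc tends to one. This proves \eqref{imag}.

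By Lemma \ref{lem:upper} and the parallelogram identity,
\begin{equation}\label{par}
\tfrac12\big(J(e^{i\theta})+J(e^{i(\theta+tf)})\big)\ge\sigma t^2+\frac2{c_s}\,[\theta+tf/2]^2 .
\end{equation}
Hence $U(it)\le-\sigma t^2$. Consider the subharmonic function $\tilde U=U-\sigma\Re\zeta^2$. It is nonpositive on both axes, and $\tilde U\le\sigma t^2$ by \eqref{real}.

In the first quadrant, $\tilde U-\eps st$ is nonpositive for $t\le\eps s/\sigma$ and on the imaginary axis. The remaining sector has opening less than $\pi/2$, and the growth is at most quadratic. The Phragm\'en--Lindel\"of principle gives $\tilde U\le\eps st$ there. Let $\eps\to0$ and treat the other quadrants in the same way. We get $\tilde U\le0$ on $\mathbb C$. Since $\tilde U(0)=0$, the maximum principle yields
\[
U(\zeta)=\sigma\Re\zeta^2\qquad\text{for all }\zeta\in\mathbb C .
\]

In particular $M(2)\le4\sigma$. By \eqref{par}, a minimizer for $M(2)$ equals $e^{-if}$ up to a phase. Hence
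\[
J(e^{-if})+J(e^{if})\le8\sigma=\cJ(e^{-if})+\cJ(e^{if}).
\]
Lemma \ref{lem:upper} then gives $J(e^{if})=\cJ(e^{if})$. Trigonometric polynomials are dense in $H^{1/2}$, and $J$ is lower semicontinuous and phase invariant. So $J\le\cJ$.

Finally, $U(1)=\sigma$ and the Lipschitz bound give $\limsup F_N(f)=\sigma$. Every subsequence has a further subsequence on which this holds, which proves \eqref{mgf2}.
\end{proof}

\subsection{Step 5}
The rate function does not depend on the subsequence. So the whole sequence $\mu_\psi$ satisfies the LDP with rate function $\cJ$.

\begin{proof}[Proof of Theorems \ref{thm:ldp} and \ref{thm:mgf}]
Given $K$, choose a function $O'$ of $O$ with finite spectrum and $\|O-O'\|\le1/K$. Since $O_N$ and $O'_N$ commute, they can be coupled to differ by at most $1/K$.

There is a finite-dimensional $O'$-invariant space $\mathfrak k\supset\ran P_K$. Choose an eigenbasis of $O'$ in $\mathfrak k$, with eigenvalues $\lambda_i$ and occupation numbers $n_i$. The $n_i$ commute with $O'_N$, and
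\[
\Big|O'_N-\sum_i\lambda_i\frac{n_i}N\Big|\le\|O'\|\Big(1-\sum_i\frac{n_i}N\Big).
\]
Combine these couplings with the one in (a), for $u\sim\mu_\psi$ on $\mathfrak k$. Outside an event of probability $C_Ke^{-c_KN}$,
\[
\big|O_N-\langle P_Ku,OP_Ku\rangle\big|\le C_O\Big(K^{-1}+\big|1-\|P_Ku\|^2\big|\Big)^{1/2}.
\]
The sublevel sets of $\cJ$ are norm compact subsets of the unit sphere. So for each $\eps>0$, the infimum of $\cJ$ over the closed set $\{|1-\|P_Ku\|^2|\ge\eps\}$ tends to infinity with $K$. For the same reason, $\langle P_Ku,OP_Ku\rangle\to\langle u,Ou\rangle$ uniformly on sublevel sets. Lemma \ref{lem:contr} gives Theorem \ref{thm:ldp}.

Formula \eqref{mgf1} follows by Varadhan's lemma, and \eqref{mgf2} was proved in Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here the constraint is $1-|\int e^{i\theta}|^2=x$. Replacing $\theta$ by $s\theta$, $0\le s\le1$, shows that $I_Q$ is nondecreasing on $[0,1]$. The lower bound follows from
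\[
1-\Big|\int e^{i\theta}\Big|^2\le\Big\|\theta-\int\theta\Big\|^2\le\frac{[\theta]^2}{2\pi}.
\]
For $|p|=2\pi$, the phase $\theta(y)=s\cos(p\cdot y)$ has $[\theta]^2=\pi s^2$ and depletion $1-J_0(s)^2=s^2/2+O(s^4)$. This gives the upper bound and the limit as $x\to0$.

The existence of the limit follows from Theorem \ref{thm:ldp} once $I_Q$ is known to be right continuous on $[0,1)$. At $x=0$ this was just shown. For $0<x<1$, take a minimizer $\theta$ with $\int e^{i\theta}>0$. The derivative of the depletion in direction $g$ is $2\sqrt{1-x}\int g\sin\theta$. If this vanished for all smooth $g$, then $\theta/\pi$ would be integer valued, hence constant, and $x$ would be zero. So small smooth perturbations of $\theta$ reach all nearby values of the depletion, which proves right continuity.
\end{proof}

\end{document}
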